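\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\let\newterm\emph
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\RP{{\mathbb{RP}}}
\def\O{{\mathcal O}}
\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\AB{Atiyah--Bredon}
\def\CS{Chang--Skjelbred}

\begin{document}

\title{Exactness of the integral Atiyah--Bredon sequence}
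\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55N91; secondary 13D02, 55M35}

\begin{abstract}
  Let a torus act on a space~$X$.
  We give necessary and sufficient conditions for the \AB\ sequence of~$X$,
  or any front piece of it, to be exact with integer coefficients.
  Nothing is assumed about the isotropy groups or about torsion,
  and the equivariant cohomology need not be free.
  Proper subrings of the rationals and the rings~$\Z/m$ are covered as well.
  In the free case the sequence is exact if and only if
  the isotropy condition of Franz and Puppe holds up to mod~$p$ cohomology.
  For closed orientable manifolds that condition is necessary as it stands.
\end{abstract}

\maketitle

\section{Introduction}

Let the torus $T=(S^1)^n$ act on a space~$X$ subject to mild finiteness
conditions, and let $X_i$ consist of the orbits of dimension at most~$i$.
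The connecting homomorphisms of this filtration make up the
\newterm{\AB\ sequence}
\begin{equation}\label{full}
  0\to H_T^*(X)\to H_T^*(X_0)\to H_T^{*+1}(X_1,X_0)\to\cdots
  \to H_T^{*+n}(X_n,X_{n-1})\to0.
\end{equation}
Over the rationals it is exact whenever $H_T^*(X)$ is free over~$H^*(BT)$.
This is Bredon's translation~\cite{Bredon74} of a theorem of Atiyah
in $K$-theory \cite[Lecture~7]{Atiyah}.
Exactness at the first two terms is the \CS\ lemma~\cite{CS},
the basic tool for computing $H_T^*(X)$ from fixed point data.
Allday, Franz and Puppe completed the rational theory by showing
that \eqref{full} is exact at the first $j$~terms if and only if $H_T^*(X)$
is a $j$-th syzygy \cite[Thm.~5.7]{AFP14}.
They later did the same over~$\F_p$, with the filtration by orbits
of the maximal $p$-torus~$T_p\subset T$ in place of the~$X_i$~\cite{AFP21}.

Over the integers, disconnected isotropy groups interfere.
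Franz and Puppe proved exactness in two situations.
In the first, $H_T^*(X)$ is free and every isotropy group has a cyclic
group of components \cite[Thm.~2.1]{FP11}.
In the second, $H_T^*(X)\to H^*(X)$ is onto and every isotropy group is
connected; the surjectivity is also necessary \cite[Thm.~1.1]{FP07}.
Both results have versions for front pieces of the sequence,
and examples show that the restrictions on the isotropy groups
cannot simply be dropped \cite[Sec.~4]{TW}, \cite[Sec.~5]{FP07}.
For free~$H_T^*(X)$, the image in~$H_T^*(X_0)$ is in general cut out by~$X_1$
together with the sets~$X^{T_p}$ \cite[Thm.~7.3.4]{AF}.
Zoller~\cite{Zoller} observed that the \CS\ lemma therefore holds
exactly when the latter sets impose no further relations,
and he showed how to recover $H_T^*(X)$ from~$X_1$ in many cases where it fails.
See~\cite{Franz} for a survey.

In this paper we determine, for every action, how far from the left
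the integral sequence is exact (Theorem~\ref{main}).
There are three obstructions.
One is the integral form of the syzygy condition.
The second is the mod~$p$ cohomology of the locus where the condition
of~\cite{FP11} is violated.
The third concerns the fixed point sets of subtori and $p$-tori,
notably the torsion in their ordinary cohomology.
Both theorems of Franz and Puppe are special cases.
We also settle the question for coefficients in~$\Z/m$,
and we show that for free~$H_T^*(X)$ a slightly enlarged filtration
gives a $p$-locally exact sequence whatever the isotropy groups are.

The depth argument for sufficiency is Atiyah's, localized at associated
primes as in~\cite{AFP21}, and the $\Tor$ argument for the necessity of the
first condition is adapted from~\cite{FP07}.
The idea of passing repeatedly from the $T$-space~$X$
to the $T/T_p$-space~$X^{T_p}$ is taken from~\cite{Zoller}.
The main new ingredient is a piece of Smith theory for integral torsion,
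developed in Section~\ref{torsion} and applied to each stratum of the
$T_p$-orbit filtration.

\section{The \AB\ sequence}\label{results}

Our setting is that of~\cite{FP11}.
Cohomology is Alexander--Spanier cohomology with coefficients in~$R$,
which is a proper subring of~$\Q$ or the ring~$\Z/m$, $m\ge2$.
The $T$-space~$X$ is paracompact, Hausdorff and of finite cohomological
dimension, it has finitely many orbit types, and $H^*(X^K)$ is a finitely
generated $R$-module for every closed subgroup~$K\subset T$.
Finite $T$-CW~complexes and compact smooth $T$-manifolds qualify.
The letter~$p$ always stands for a prime that is not invertible in~$R$.

A \newterm{$p$-torus} is a subgroup~$G$ of~$T_p=\{g\in T:g^p=1\}$.
Its \newterm{corank} is $n-\dim_{\F_p}G$.
Let $X_{p,i}$ be the union of the sets~$X^G$ with $G$ of corank~$i$,
and put $X_{-1}=X_{p,-1}=\emptyset$. Then $X_i\subset X_{p,i}$.
We call a $T$-space~$Y$ \newterm{CEF}
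(for ``cohomology extension of the fibre'')
if $H_T^*(Y)\to H^*(Y)$ is onto.
In the presence of torsion this is weaker than the freeness of~$H_T^*(Y)$.
For $R\subset\Q$ we write $b(Y)$ for the rank of~$H^*(Y)$.

Fix $0\le k<n$ and consider the front piece
\begin{equation}\label{front}
  0\to H_T^*(X)\to H_T^*(X_0)\to H_T^{*+1}(X_1,X_0)\to\cdots
  \to H_T^{*+k}(X_k,X_{k-1}).
\end{equation}
It is exact if and only if
\begin{equation}\label{vanishing}
  H_T^*(X,X_i)\to H_T^*(X,X_{i-1})\quad\text{is zero for $0\le i\le k$},
\end{equation}
see \cite[Lemma~4.1]{FP07} and \cite[Sec.~4]{FP11}.
The case $k=n-1$ is equivalent to the exactness of the whole
sequence~\eqref{full}.
The isotropy condition in \cite[Thm.~2.1]{FP11} asks that,
for all~$p$ and all~$i\le k$,
\begin{equation}\label{FP}
  X_{p,i-1}\subset X_i\quad\text{if $R\subset\Q$,}\qquad
  X_{p,i}=X_i\quad\text{if $R=\F_p$.}
\end{equation}

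\begin{theorem}\label{main}
  Let $R$ be a proper subring of~$\Q$.
  The sequence~\eqref{front} is exact if and only if the following
  three conditions hold.
  \begin{itemize}
  \item[(a)] The restriction $H_T^*(X)\to H_K^*(X)$ is onto
    for every subtorus~$K$ of codimension~$k+1$.
  \item[(b)] $H^*(X_i\cup X_{p,i-1},X_i;\F_p)=0$ for all~$p$ and all~$i\le k$.
  \item[(c)] $X^K$ is CEF for every subtorus~$K$ of codimension at most~$k$.
    For all~$p$ and every $p$-torus~$G$ of corank at most~$k$,
    one has $b(X^G)=b(X^T)$, and each non-zero $p$-torsion class in~$H^*(X^G)$
    has non-zero restriction to~$X^K$ for some subtorus~$K\supset G$.
  \end{itemize}
  The statement remains true if \textup{(c)} is replaced by:
  \begin{itemize}
  \item[(c$'$)] For all~$p$ and all~$i\le k$, the restriction
    \[
      H_T^*(X_{p,i},X_{p,i-1})\to H_T^*(X_i\cup X_{p,i-1},X_{p,i-1})
    \]
    is injective on $p$-torsion.
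  \end{itemize}
\end{theorem}

For $k=n-1$, condition~(a) says that $X$ is CEF.
With finite coefficients the answer is shorter.

\begin{theorem}\label{finite}
  Let $R=\Z/m$. The sequence~\eqref{front} is exact if and only if
  \textup{(a)} holds and $H^*(X_{p,i},X_i;\F_p)=0$
  for all primes~$p$ dividing~$m$ and all~$i\le k$.
\end{theorem}

A module~$M$ is a \newterm{$j$-th syzygy} if there is an exact sequence
$0\to M\to E^1\to\dots\to E^j$ with finitely generated free modules~$E^i$.
Finitely generated free modules are $j$-th syzygies for every~$j$,
and the second syzygies are the reflexive modules.

\begin{corollary}\label{special}
  Let $R$ be a proper subring of~$\Q$.
  \begin{enumerate}
  \item If $H_T^*(X)$ is free over~$H^*(BT)$, or merely a $(k+1)$-st syzygy,
    then \eqref{front} is exact if and only if \textup{(b)} holds.
  \item If $X_{p,i}=X_i$ for all~$p$ and all~$i\le k$,
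    for instance if the isotropy groups are connected,
    then \eqref{front} is exact if and only if \textup{(a)} holds.
  \end{enumerate}
\end{corollary}

For $k=0$ and~$k=1$ we obtain the following.

\begin{corollary}\label{low}
  Let $R=\Z$.
  \begin{enumerate}
  \item The map $H_T^*(X)\to H_T^*(X^T)$ is injective if and only if
    no primitive element of~$H^2(BT)$ is a zero divisor on~$H_T^*(X)$ and,
    for every~$p$, one has $b(X^{T_p})=b(X^T)$ and
    $H^*(X^{T_p})\to H^*(X^T)$ is injective on $p$-torsion.
  \item If $n\ge2$ and $H_T^*(X)$ is reflexive, then
    \[
      0\to H_T^*(X)\to H_T^*(X_0)\to H_T^{*+1}(X_1,X_0)
    \]
    is exact if and only if $H^*(X^{T_p},X^{T_p}\cap X_1;\F_p)=0$
    for every~$p$.
  \end{enumerate}
\end{corollary}

\begin{corollary}\label{manifold}
  Let $X$ be a closed orientable smooth $T$-manifold,
  and let $R$ be a proper subring of~$\Q$ or~$\F_p$.
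  If \eqref{front} is exact, then \eqref{FP} holds for all~$i\le k$.
  In particular, if $R=\Z$ and $H_T^*(X)$ is free,
  then \eqref{full} is exact if and only if
  $T_x/T_x^0$ is cyclic for every~$x\in X$.
\end{corollary}

Condition~(b) can be avoided by changing the filtration, one prime at a time.

\begin{theorem}\label{modified}
  Let $R=\Z_{(p)}$, and assume that $H_T^*(X)$ is free over~$H^*(BT)$.
  Then \eqref{full} becomes exact if each~$X_i$ is replaced
  by~$X_i\cup X_{p,i-1}$, and also if each~$X_i$ is replaced by~$X_{p,i}$.
\end{theorem}

\begin{remark}
  None of (a), (b),~(c) follows from the other two. Take $R=\Z$.
  For $T$ acting on itself and $k=n-1$, only (a) fails.
  For $(S^1)^2$ rotating the factors of~$S^2\times S^2$ at double speed
  and $k=1$, only (b) fails, compare~\cite[Sec.~4]{TW}.
  For $n=1$ and~$k=0$, only (c) fails in the following two cases.
  The rotation of~$\RP^2$ has $b(X^{T_2})=3$ and $b(X^T)=1$.
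  If $S^1$ rotates the first factor of~$S^2\times\RP^2$ at double speed
  (compare \cite[Rem.~4.11]{HM}),
  then the torsion class of degree~$4$ vanishes on~$X^T$.
\end{remark}

\begin{remark}
  Let $D$ be the double mapping cylinder of $T/T_2\leftarrow T\to T/T_3$,
  and let $X$ be the mapping cone of the projection $D\to T/T_2T_3$.
  This projection is a homology isomorphism after inverting either $2$ or~$3$,
  so $X$ is acyclic. As $X_{n-1}$ is the cone point,
  \eqref{full} is exact over~$\Z$, although \eqref{FP} fails for~$n\ge2$.
  The same space shows that the primes cannot be treated simultaneously in
  Theorem~\ref{modified}. For $n\ge3$ the sets
  $E_i=X_i\cup\bigcup_pX_{p,i-1}$ satisfy $E_1=E_2$ and
  $H_T^*(X,E_1)\cong\Z$, which is incompatible with~\eqref{vanishing}.
\end{remark}

\section{Localization and change of groups}\label{prelim}

Until the end of Section~\ref{proof}, $R$ is a proper subring of~$\Q$.
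All statements in Theorem~\ref{main} can be checked after tensoring
with~$\Z_{(p)}$ for each~$p$.
We therefore fix~$p$, put $\O=\Z_{(p)}$
and from now on write $H^*(-)$ for $H^*(-;R)\otimes\O$,
and likewise in the equivariant case.

Let $A=H^*(BT)=\O[t_1,\dots,t_n]$ and $\m=(p,t_1,\dots,t_n)$.
Characters of~$T$ are identified with their Chern classes in~$A$.
For a module~$N$, let $N[p]$ be the kernel of multiplication by~$p$
and $\tau N$ the $p$-power torsion submodule.
If $N$ is an $A$-module, $N_{(p)}$ is its localization at the prime ideal~$pA$.
It is a module over the discrete valuation ring~$A_{(p)}$.
We ignore degree shifts, regard every sequence as regular on the zero module
and give that module the projective dimension $\pd0=0$.
The graded Nakayama lemma, the Koszul criterion for regular sequences and
the Auslander--Buchsbaum formula are used freely,
see \cite[Ch.~1]{BH}.

By a \newterm{pair} $Q=(Y,Z)$ we mean a paracompact Hausdorff $T$-space~$Y$
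of finite cohomological dimension with finitely many orbit types,
together with a closed invariant subset~$Z$, such that $H^*(Y^K,Z^K)$ is
finitely generated over~$\O$ for all closed~$K\subset T$.
Then $H_T^*(Q)$ is finitely generated over~$A$.
By the Mayer--Vietoris sequence for closed subsets,
any two nested unions of fixed point sets in~$X$ form a pair.
We write $Q^K=(Y^K,Z^K)$ and $Q_j=(Y_j,Z_j)$,
and $H^*(Q,Q_j)$ means $H^*(Y,Y_j\cup Z)$.
Let $b_p(Q)=\dim H^*(Q;\F_p)$. The Bockstein sequence gives
\begin{equation}\label{bockstein}
  b_p(Q)=b(Q)+2\dim H^*(Q)[p].
\end{equation}

For a prime ideal~$\q\subset A$, let $T(\q)$ be the common kernel
of the characters lying in~$\q$.
The localization theorem \cite[Sec.~3.2]{AP} states that
\begin{equation}\label{localization}
  H_T^*(Q)_\q\cong H_T^*(Q^{T(\q)})_\q.
\end{equation}
If $p\notin\q$, then $T(\q)$ is a subtorus, and if $p\in\q$, it is a $p$-torus.
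Let $c$ be its codimension or corank, respectively.
Then $\q$ contains $c$~members of a basis of the character lattice.
Hence $\height\q\ge c$ in the first case and $\height\q\ge c+1$ in the second.
Note that $T(0)=T$ and $T(pA)=T_p$.

We also need the inequalities
\begin{equation}\label{smith}
  b(Q_0)=\rank_AH_T^*(Q)\le b(Q),\qquad b_p(Q^H)\le b_p(Q),
\end{equation}
where $H\subset T$ is \newterm{$p$-toral},
that is, closed with $H/H^0$ a $p$-group.
The first follows from \eqref{localization} and the Serre spectral sequence.
The second is Smith's inequality \cite[Sec.~3.10]{AP},
since $Q^H$ is the fixed pair of a finite $p$-subgroup of~$H$.

\begin{lemma}\label{acyclic}
  If $H^*(Q)=0$, then $H^*(Q_j)=H^*(Q,Q_j)=0$ for all~$j$.
\end{lemma}

\begin{proof}
  By \eqref{bockstein} and~\eqref{smith}, $H^*(Q^K)=0$ for all subtori~$K$.
  These pairs form a finite family closed under intersection,
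  and $Q_j$ is a union of some of them. Apply Mayer--Vietoris.
\end{proof}

\begin{lemma}\label{regular}
  Let $L\subset T$ be a subtorus, and let $y_1,\dots,y_r$ be a basis
  of the characters of~$T/L$.
  Then $H_T^*(Q)\to H_L^*(Q)$ is onto if and only if
  $y_1,\dots,y_r$ is regular on~$H_T^*(Q)$.
  In this case $H_L^*(Q)=H_T^*(Q)/(y_1,\dots,y_r)H_T^*(Q)$.
\end{lemma}

\begin{proof}
  For $r=1$ this is the Gysin sequence, and the ``if'' part follows
  by iteration. Conversely, let $L'=\ker y_1$.
  If $H_T^*(Q)\to H_L^*(Q)$ is onto, so is $H_{L'}^*(Q)\to H_L^*(Q)$.
  By induction $y_2,\dots,y_r$ is regular on~$H_{L'}^*(Q)$
  with quotient~$H_L^*(Q)$.
  By Nakayama's lemma $H_T^*(Q)\to H_{L'}^*(Q)$ is onto,
  and the case~$r=1$ applies.
\end{proof}

Thus $Q$ is CEF if and only if $\Tor_s^A(H_T^*(Q),\O)=0$ for~$s>0$.
This is also equivalent to the degeneration of the Serre spectral sequence,
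compare \cite[Thm.~1.1]{FP07}.
For a CEF pair the restriction to any subtorus is onto, $b(Q)=b(Q_0)$, and
\begin{equation}\label{cef}
  \pd H_T^*(Q)\le1,\qquad \Tor_1^A(H_T^*(Q),\F_p)=H^*(Q)[p],
\end{equation}
the last isomorphism being natural.

\begin{lemma}\label{basechange}
  Let $T=K\times L$, and let $G\subset K$ be a finite group
  acting trivially on~$Q$. Put $T'=T/G$ and $A'=H^*(BT')$.
  If $H_{T'}^*(Q)\to H_L^*(Q)$ is onto, then so is $H_T^*(Q)\to H_L^*(Q)$,
  and $A\otimes_{A'}H_{T'}^*(Q)\to H_T^*(Q)$ is an isomorphism.
\end{lemma}

\begin{proof}
  The first map factors through the second.
  Let $J\subset A$ be generated by the characters of~$T/L$.
  By Lemma~\ref{regular} the third map is an isomorphism modulo~$J$,
  and $\Tor_1^A(H_T^*(Q),A/J)=0$.
  Apply Nakayama's lemma to its cokernel and then to its kernel.
\end{proof}

\begin{lemma}\label{trivial}
  Assume that $T_p$ acts trivially on~$Q$.
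  Then $H_T^*(Q;\F_p)$ has rank~$b_p(Q)$ over~$A/pA$.
  Its image in $H_T^*(Q_0;\F_p)=A\otimes H^*(Q_0;\F_p)$ lies in~$A\otimes I$,
  where $I$ is the image of~$H^*(Q;\F_p)$ in~$H^*(Q_0;\F_p)$.
\end{lemma}

\begin{proof}
  Take coefficients in~$\F_p$ throughout.
  By the Leray--Hirsch theorem for the fibre~$T/T_p$,
  the $A$-module $H_{T_p}^*(Q)$ is a sum of $2^n$~copies of~$H_T^*(Q)$.
  In particular, $H^*(BT_p)$ is free of rank~$2^n$ over~$A/pA$.
  Both claims now follow from the natural isomorphism
  $H_{T_p}^*(Q)=H^*(BT_p)\otimes H^*(Q)$.
\end{proof}

\section{Torsion and fixed points}\label{torsion}

Call a pair~$Q$ \newterm{tight} if $b(Q)=b(Q_0)$ and
$H^*(Q)\to H^*(Q_0)$ is injective on~$\tau H^*(Q)$.
This notion depends on the action only through its fixed points.

\begin{lemma}\label{criterion}
  A pair~$Q$ is tight if and only if $b_p(Q)=b_p(Q_0)$ and
  $H^*(Q)[p]\to H^*(Q_0)[p]$ is onto.
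  If $Q$ is tight, then so is $Q^H$ for every $p$-toral~$H$.
\end{lemma}

\begin{proof}
  We have $b(Q)\ge b(Q_0)$ and $b_p(Q)\ge b_p(Q_0)$.
  By~\eqref{bockstein}, either set of conditions forces both inequalities
  to be equalities and $H^*(Q)[p]\to H^*(Q_0)[p]$ to be bijective.
  This proves the equivalence. The second set of conditions passes to~$Q^H$
  because $b_p(Q_0)\le b_p(Q^H)\le b_p(Q)$.
\end{proof}

\begin{lemma}\label{serre}
  Let $f\colon Q'\to Q$ be an equivariant map, where $Q'$ is CEF.
  If $b(Q)=b(Q_0)$ and $f^*$ is injective on~$\tau H^*(Q)$, then $Q$ is CEF.
\end{lemma}

\begin{proof}
  Since $H_T^*(Q)$ has rank~$b(Q)$, the Serre spectral sequence of~$Q$
  degenerates after tensoring with~$\Q$.
  If $E_r=E_2$, then $d_r$ therefore takes values in $A\otimes\tau H^*(Q)$.
  On this submodule $f^*$ is injective, and $f^*d_r=d_rf^*=0$. Hence $d_r=0$.
\end{proof}

The \newterm{exponent} of $Q=(Y,Z)$ is the least $e\ge0$ such that
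the group $\{g\in T:g^{p^e}=1\}$ has the fixed point set~$Y^T$.
If it is positive, then the $T/T_p$-pair~$Q^{T_p}$ has smaller exponent.

\begin{proposition}\label{structure}
  Let $Q$ be tight. Then $Q$ is CEF, and $H_T^*(Q)/\tau H_T^*(Q)$ is free.
  The restriction $H_T^*(Q)\to H_T^*(Q_0)$ is injective,
  and it maps $\tau H_T^*(Q)$ onto~$\tau H_T^*(Q_0)$.
\end{proposition}

\begin{proof}
  Lemma~\ref{serre}, applied to $Q_0\hookrightarrow Q$, shows that $Q$ is CEF.
  Write $M=H_T^*(Q)$ and $W=\tau H^*(Q_0)$,
  so that $\tau H_T^*(Q_0)=A\otimes W$.
  The Serre spectral sequence gives a natural finite filtration of~$M$
  by submodules, with quotients $A\otimes H^q(Q)$.
  The induced filtration of~$\tau M$ has quotients contained in
  $A\otimes\tau H^q(Q)$. Hence $\tau M\to A\otimes W$ is injective,
  and the lengths over $A_{(p)}$ and~$\O$, respectively, satisfy
  \begin{equation}\label{lengths}
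    \ell(\tau M_{(p)})\le\ell(\tau H^*(Q))\le\ell(W).
  \end{equation}

  Let $D$ be the cokernel of $\tau M\to A\otimes W$.
  We show by induction on the exponent that $D=0$ and that $M/\tau M$ is free.
  For exponent~$0$ we have $Q=Q_0$.
  Otherwise the induction hypothesis applies to the tight
  $T/T_p$-pair $Q'=Q^{T_p}$.
  So for each $w\in W$ the element $1\otimes w$ comes from a torsion class
  in~$H_{T/T_p}^*(Q')$, hence from one in~$H_T^*(Q')$.
  Since $M_{(p)}=H_T^*(Q')_{(p)}$ by~\eqref{localization}, we get $D_{(p)}=0$.
  Thus equality holds throughout~\eqref{lengths},
  and $\tau H^*(Q)\to W$ is bijective.

  Choose a graded retraction $H^*(Q_0)\to W$, and let $E$ be the kernel
  of the resulting map $r\colon M\to A\otimes W$.
  Modulo $(t_1,\dots,t_n)$, this is a map $H^*(Q)\to W$
  that is bijective on~$\tau H^*(Q)$.
  So $r$ is onto, the sequence $t_1,\dots,t_n$ is regular on~$E$,
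  and $E/(t_1,\dots,t_n)E$ has no $p$-torsion. Hence $E$ is free.
  Now consider the exact sequence
  \[
    0\to E\to M/\tau M\to D\to0.
  \]
  As $D$ is killed by a power of~$p$ and $D_{(p)}=0$,
  its support has codimension at least~$2$.
  Therefore $\Ext_A^1(D,E)=0$, and the sequence splits.
  But $M/\tau M$ has no $p$-torsion, so $D=0$ and $M/\tau M\cong E$.

  Finally, the free module $M/\tau M$ injects into
  $H_T^*(Q_0)/\tau H_T^*(Q_0)$ by \eqref{localization} for~$\q=0$.
  So $M\to H_T^*(Q_0)$ is injective.
\end{proof}

For tight~$Q$ it follows that $H_T^*(Q,Q_0)$ is the cokernel of the injection
\begin{equation}\label{presentation}
  H_T^*(Q)/\tau H_T^*(Q)\to H_T^*(Q_0)/\tau H_T^*(Q_0)
\end{equation}
between free modules of the same rank.
Let $\Delta(Q)\in A$ be its determinant, defined up to a unit of~$\O$.
At a prime of height~$1$, the length of~$H_T^*(Q,Q_0)$
is the order of vanishing of~$\Delta(Q)$.

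The next two propositions are the source of the necessity statements.

\begin{proposition}\label{converse}
  Assume that $T_p$ acts trivially on~$Q$.
  If $H_T^*(Q)_{(p)}\to H_T^*(Q_0)_{(p)}$ is injective, then $Q$ is tight.
\end{proposition}

\begin{proof}
  Let $\nu(Q)$ be the dimension of $H_T^*(Q)[p]_{(p)}$
  over the residue field of~$A_{(p)}$.
  Lemma~\ref{trivial}, the Bockstein sequence and~\eqref{smith} give
  \[
    b_p(Q)=b(Q_0)+2\nu(Q),\qquad b_p(Q_0)=b(Q_0)+2\nu(Q_0).
  \]
  By assumption $\nu(Q)\le\nu(Q_0)$, and by Smith's inequality
  $b_p(Q)\ge b_p(Q_0)$. So $b_p(Q)=b_p(Q_0)$, and
  \[
    H_T^*(Q)[p]\to A\otimes H^*(Q_0)[p]
  \]
  is bijective after localization at~$pA$.
  The source is the image of the Bockstein map~$\beta$ on~$H_T^*(Q;\F_p)$.
  By Lemma~\ref{trivial} it is mapped into $A\otimes\beta(I)$.
  Hence $\beta(I)=H^*(Q_0)[p]$,
  which means that $H^*(Q)[p]\to H^*(Q_0)[p]$ is onto.
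  Now use Lemma~\ref{criterion}.
\end{proof}

\begin{proposition}\label{second}
  Let $Q$ be tight.
  Then $H_T^*(Q,Q_0)_{(p)}$ and $H_T^*(Q_1,Q_0)_{(p)}$ have the same finite
  length. If $T_p$ acts trivially on~$Q$ and the restriction map between
  these two modules is injective, then $H^*(Q,Q_1)=0$.
\end{proposition}

\begin{proof}
  We have $H_T^*(Q_1,Q_0)=\bigoplus_KH_T^*(Q^K,Q_0)$,
  where $K$ runs through the subtori of codimension~$1$.
  Each~$Q^K$ is tight, and almost all of them equal~$Q_0$.
  Consider the rational function
  \[
    \Delta(Q)\Bigm/\prod\nolimits_K\Delta(Q^K).
  \]
  For any prime $\q\ne pA$ of height~$1$ we have $H_T^*(Q,Q_1)_\q=0$
  by~\eqref{localization}, so the function has order~$0$ at~$\q$.
  Up to a unit it is therefore a constant~$p^a$,
  where $a=a(Q,T)$ is the difference of the two lengths.

  We prove $a=0$ by induction on the exponent, the case of exponent~$0$
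  being trivial. Let $Q'=Q^{T_p}$ and $T'=T/T_p$.
  By~\eqref{localization}, $a(Q,T)=a(Q',T)$.
  The subtori of~$T$ correspond bijectively to those of~$T'$.
  By Lemma~\ref{basechange} with~$L=1$, the determinants of $Q'$ and of
  the~$(Q')^K$ for the group~$T$ are the images of those for~$T'$
  under the inclusion $H^*(BT')\hookrightarrow A$.
  This inclusion fixes constants, so $a(Q',T)=a(Q',T')=0$.

  An injection between modules of the same finite length is bijective.
  Under the additional assumptions we thus have $H_T^*(Q,Q_1)_{(p)}=0$.
  Then $H_T^*(Q,Q_1;\F_p)$ has rank~$0$,
  and $H^*(Q,Q_1)=0$ by Lemma~\ref{trivial}.
\end{proof}

\section{Isotropy groups}\label{isotropy}

We now relate condition~(c$'$) to tight pairs. Abbreviate
\[
  P_i=X_{p,i},\qquad F_i=X_i\cup X_{p,i-1},
\]
so that $P_{i-1}\subset F_i\subset P_i$, and consider the restriction maps
\[
  M_i=H_T^*(X,P_{i-1})\xrightarrow{\ \alpha_i\ }
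  S_i=H_T^*(P_i,P_{i-1})\xrightarrow{\ \rho_i\ }
  \bar S_i=H_T^*(F_i,P_{i-1}).
\]
For another $T$-space~$Y$ we write $M_i(Y)$ and so on.

Let $G$ be a $p$-torus of corank~$i<n$.
Choose a splitting $T=K\times L$ into subtori with $G=K\cap T_p$,
and put $\bar T=T/L$ and $\bar A=H^*(B\bar T)\subset A$.
Let $\p_G\subset A$ be generated by~$p$ and the characters trivial on~$G$.
This prime ideal is generated by a regular sequence of length~$i+1$,
and we have $T(\p_G)=G$ and $A/\p_G=\bar A/p\bar A$. Set
\[
  Q_G=\bigl(X^G/L,\,(X^G\cap P_{i-1})/L\bigr).
\]
The maximal $p$-torus of~$\bar T$ is the image of~$G$,
so it acts trivially on~$Q_G$.

A point $x\in X^G\setminus P_{i-1}$ satisfies $T_x\cap T_p=G$.
Hence $T_x\cap L$ is finite of order prime to~$p$.
For closed invariant sets $X^G\cap P_{i-1}\subset Z\subset Y\subset X^G$,
the Vietoris--Begle theorem therefore gives
\begin{equation}\label{quotient}
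  H_T^*(Y,Z)=H_{\bar T}^*(Y/L,Z/L),
\end{equation}
and likewise with any torus between $L$ and~$T$ in place of~$T$.
The orbit spaces have finite cohomological dimension
\cite[Prop.~A.11]{Quillen}.
If $Y$ and~$Z$ are unions of fixed point sets, then
$H^*(Y/L,Z/L)=H_L^*(Y,Z)$ is bounded and finitely generated over~$H^*(BL)$,
hence finitely generated over~$\O$.
This shows that $Q_G$ is a $\bar T$-pair in the sense of Section~\ref{prelim}.

The $\bar T$-orbit of the image of~$x$ has dimension $\dim Tx-i$.
Moreover, $P_i\setminus P_{i-1}$ is the disjoint union of the
relatively closed sets $X^G\setminus P_{i-1}$. Consequently
\begin{equation}\label{strata}
  H_T^*\bigl((P_i\cap X_{i+j})\cup P_{i-1},P_{i-1}\bigr)
  =\bigoplus_GH_{\bar T}^*\bigl((Q_G)_j\bigr)
\end{equation}
for all~$j\ge0$, where $G$ runs through the $p$-tori of corank~$i$.
In particular, $\rho_i$ is the direct sum of the maps
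$H_{\bar T}^*(Q_G)\to H_{\bar T}^*((Q_G)_0)$.

\begin{lemma}\label{compare}
  Let $Y$ and~$Z$ in~\eqref{quotient} be unions of fixed point sets,
  and let $U$ be an $A$-submodule of~$H_T^*(Y,Z)$.
  If $U_{\p_G}=0$, then the localization of the $\bar A$-module~$U$
  at~$p\bar A$ vanishes.
\end{lemma}

\begin{proof}
  If $\q$ is in the support of~$U/pU$, then $T(\q)$ is a $p$-torus fixing
  a point of $Y\setminus Z$. So $T(\q)\subset G$ and $\q\supset\p_G$.
  Thus $\p_G$ acts nilpotently on~$U/pU$.
  Some $s\notin\p_G$ annihilates~$U$, and $s$ is congruent modulo~$\p_G$
  to an element $\bar s\in\bar A\setminus p\bar A$.
  Hence a power of~$\bar s$ annihilates~$U/pU$.
  Since $U$ is finitely generated over~$\bar A$ by~\eqref{quotient},
  Nakayama's lemma applies.
\end{proof}

\begin{proposition}\label{tight-stratum}
  For $i<n$ the following are equivalent, where $G$ runs through
  the $p$-tori of corank~$i$.
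  \begin{enumerate}
  \item All $Q_G$ are tight.
  \item $\rho_i$ is injective.
  \item $\rho_i$ is injective on $p$-torsion.
  \item No $\p_G$ is associated to~$\ker\rho_i$.
  \end{enumerate}
  If they hold, then $S_i$ and the cokernel of~$\rho_i$ have projective
  dimension at most~$i+1$.
\end{proposition}

In this case we say that the \newterm{$i$-th stratum of~$X$ is tight}.
By~(2), this does not depend on the chosen splittings.

\begin{proof}
  Proposition~\ref{structure} gives (1)$\Rightarrow$(2),
  and (2)$\Rightarrow$(3)$\Rightarrow$(4) is clear since $p\in\p_G$.
  Assume~(4). If $\height\q\le i$, then $X^{T(\q)}\subset F_i$.
  So no such~$\q$ is in the support of $H_T^*(P_i,F_i)$,
  nor in that of its quotient~$\ker\rho_i$.
  Minimal primes of the support are associated, and $\p_G$ has height~$i+1$.
  Hence $(\ker\rho_i)_{\p_G}=0$, and $Q_G$ is tight by Lemma~\ref{compare}
  and Proposition~\ref{converse}.

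  By \eqref{cef} and~\eqref{presentation}, the modules
  $H_{\bar T}^*(Q_G)$ and $H_{\bar T}^*(Q_G,(Q_G)_0)$ then have
  projective dimension at most~$1$ over~$\bar A$.
  So their depth is at least~$n-i$, over~$\bar A$ and hence over~$A$.
  This gives the last claim.
\end{proof}

\begin{lemma}\label{inherit}
  If the $i$-th stratum of~$X$ is tight,
  then so is that of~$X^H$ for every $p$-toral~$H\subset T$.
\end{lemma}

\begin{proof}
  Fix $G$ of corank~$i$. The fixed pair~$(Q_G)^H$ is tight by
  Lemma~\ref{criterion}.
  Away from~$P_{i-1}$, it is the quotient by~$L$ of
  \[
    V=\{\,x\in X^G\setminus P_{i-1}: H\subset T_xL\,\}.
  \]
  We claim that $V\setminus X^H$ is closed in~$V$.
  Let $x$,~$z\in V$ with $T_x\subset T_z$ and $H\subset T_z$.
  Then $H\subset T_z\cap T_xL=T_x(T_z\cap L)$.
  So the $p$-toral group $H/(H\cap T_x)$ is finite of order prime to~$p$,
  which means $H\subset T_x$.
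  Thus $V\setminus X^H$ is the union of the finitely many
  sets $V\cap X^{T_x}$ with $x\in V\setminus X^H$, proving the claim.

  By Mayer--Vietoris, the restriction to the $\bar T$-fixed points
  for~$(Q_G)^H$ is therefore the direct sum of the corresponding maps for
  two pairs, one of which is the pair~$Q_G$ formed from~$X^H$.
  The first inequality in~\eqref{smith} holds for each of the two,
  so both are tight.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Condition~(b) says that $H_T^*(F_i,X_i)=0$ for~$i\le k$,
and (c$'$) says that the strata of index $i\le k$ are tight.
We first prove the theorem with~(c$'$) and then compare (c$'$) with~(c).

\subsection{The conditions are sufficient}

Suppose that for all $j<i$ the $j$-th stratum is tight
and $\alpha_j$ is injective. Then there are exact sequences
\begin{equation}\label{short}
  0\to M_j\xrightarrow{\ \alpha_j\ }S_j\to M_{j+1}\to0\qquad(j<i).
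\end{equation}
Since $\pd S_j\le j+1$, they imply that for every prime~$\q$
\begin{equation}\label{pd}
  \pd(M_i)_\q\le\pd(M_0)_\q+i.
\end{equation}

\begin{proposition}\label{alpha}
  If \textup{(a)} holds and the strata of index less than~$k$ are tight,
  then $\alpha_i$ is injective for all~$i\le k$.
\end{proposition}

\begin{proof}
  We use induction on~$i$, so that \eqref{pd} is available.
  Assume that $\ker\alpha_i$ has an associated prime~$\q$.
  As $\ker\alpha_i$ is a quotient of~$H_T^*(X,P_i)$,
  we have $X^{T(\q)}\not\subset P_i$.
  So $T(\q)$ has codimension or corank greater than~$i$,
  and $\q$ contains $i+1$~members of a basis of the character lattice.
  By~(a) and Lemma~\ref{regular} they form a regular sequence
  on $M_0=H_T^*(X)$. Hence $\pd(M_0)_\q\le\height\q-i-1$,
  and $\pd(M_i)_\q<\height\q$ by~\eqref{pd}.
  This is impossible for a prime associated to~$M_i$.
\end{proof}

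If (a) and~(c$'$) hold, then $\rho_i\alpha_i$ is injective for~$i\le k$.
Equivalently,
\begin{equation}\label{strong}
  H_T^*(X,F_i)\to H_T^*(X,P_{i-1})\quad\text{is zero for $i\le k$.}
\end{equation}
If (b) holds as well, then $H_T^*(X,X_i)=H_T^*(X,F_i)$.
Because $X_{i-1}\subset P_{i-1}$, this gives~\eqref{vanishing}.

\subsection{The conditions are necessary}

Assume~\eqref{vanishing}. We begin with~(a).
Let $J\subset A$ be generated by $k+1$~members of a basis of the
character lattice.
The module $H_T^*(X_j,X_{j-1})$ is the direct sum of the modules
$H_T^*(X^K,X^K\cap X_{j-1})$ for the subtori~$K$ of codimension~$j$.
Each of them has the form $A\otimes_CN$,
where $C=H^*(B(T/K))=\O[x_1,\dots,x_j]$.
Being flat over~$\O$, the $C$-module $A/J$ has a flat resolution
of length~$j$, namely the Koszul complex of $C\otimes_\O A/J$
on the elements $x_l\otimes1-1\otimes x_l$. Hence
\[
  \Tor_s^A(H_T^*(X_j,X_{j-1}),A/J)=0\qquad\text{for $s>j$.}
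\]
We claim the same vanishing for $H_T^*(X,X_{j-1})$, $0\le j\le k+1$.
It holds for $j=k+1$ because $\pd A/J=k+1$,
and it follows for smaller~$j$ from the exact sequences
\[
  0\to H_T^*(X,X_{j-1})\to H_T^*(X_j,X_{j-1})\to H_T^*(X,X_j)\to0.
\]
For $j=0$ it says that the generators of~$J$ are regular on~$H_T^*(X)$.
By Lemma~\ref{regular} this is~(a).

Next we prove by induction on $i\le k$ that $H_T^*(F_i,X_i)=0$
and that the $i$-th stratum is tight.
For $i=0$ the first statement is trivial. Let $i\ge1$.
By induction $H_T^*(X,F_{i-1})=H_T^*(X,X_{i-1})$,
so \eqref{vanishing} shows that
\[
  H_T^*(X,X_i\cup P_{i-2})\to H_T^*(X,F_{i-1})
\]
is zero. Let $G$ be a $p$-torus of corank~$i-1$ and $Q=Q_G$.
By \eqref{localization} and~\eqref{quotient}, the map
$H_{\bar T}^*(Q,Q_1)\to H_{\bar T}^*(Q,Q_0)$
vanishes after localization at~$\p_G$.
By Lemma~\ref{compare}, applied to its image,
it vanishes after localization at~$p\bar A$.
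Since $Q$ is tight, Proposition~\ref{second} gives $H^*(Q,Q_1)=0$.
Summing over~$G$ as in~\eqref{strata}, we find
\[
  H_T^*(F_i,X_i\cup P_{i-2})=0.
\]
Lemma~\ref{acyclic}, applied to the pair $(F_{i-1},X_{i-1})$, yields
\[
  H_T^*(X_i\cup P_{i-2},X_i)=H_T^*(F_{i-1},F_{i-1}\cap X_i)=0.
\]
Together these prove $H_T^*(F_i,X_i)=0$.

For the second statement we show that
$H_T^*(X,P_{i-1})\to H_T^*(X,X_{i-1})$ is injective.
For $i=0$ it is the identity.
For $i\ge1$ we may replace $X_{i-1}$ by~$F_{i-1}$.
The kernel is then the image of the second of the connecting homomorphisms
\[
  H_T^*(F_{i-1},P_{i-2})\to H_T^*(P_{i-1},F_{i-1})\to H_T^*(X,P_{i-1}).
\]
Their composition is zero, and the first one is onto because $\rho_{i-1}$
is injective. So the kernel is trivial.

Now the composition
$H_T^*(X,F_i)\to H_T^*(X,P_{i-1})\to H_T^*(X,X_{i-1})$
vanishes by~\eqref{vanishing}. Hence so does its first factor,
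and $\rho_i\alpha_i$ is injective.
For $G$ of corank~$i$ we have $X^G\subset P_i$,
so $\alpha_i$ becomes bijective at~$\p_G$.
Thus $\rho_i$ is injective at~$\p_G$,
and the $i$-th stratum is tight by Proposition~\ref{tight-stratum}.

\subsection{Fixed point sets}

It remains to show that (c) and~(c$'$) are equivalent when (a) holds.

\begin{lemma}\label{fixed-cef}
  Assume \textup{(a)} and~\textup{(c$'$)}.
  Then $X^K$ is CEF for every subtorus~$K$ of codimension at most~$k$,
  and so is $X^G$ for every $p$-torus~$G$ of corank at most~$k$.
\end{lemma}

\begin{proof}
  Let $T=K\times L$ with $\dim L=i\le k$. For $e\ge0$ put
  \[
    K_e=\{g\in K:g^{p^e}=1\},\qquad Y^e=X^{K_e},\qquad T^e=T/K_e,
  \]
  and let $Y^e_j=Y^e\cap P_j$. (Here $P_j$ still refers to the action of~$T$.)
  Every $p$-torus of corank~$i$ occurs as some~$K_1$,
  and $Y^e=X^K$ for large~$e$.
  So it suffices to show that $Y^e$ is CEF for~$e\ge1$.
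  Note that $Y^e=Y^e_i$ in this case.

  For $e\ge1$, call a pair in~$Y^e$ \newterm{extendable}
  if its $T^e$-equivariant cohomology maps onto its $L$-equivariant cohomology.
  We first check that $(Y^e_j,Y^e_{j-1})$ is extendable for~$j\le i$.
  Its cohomology decomposes as in~\eqref{strata},
  and only $p$-tori $G\supset K_1$ of corank~$j$ contribute.
  For such a~$G$ we can choose the splitting $T=K'\times L'$
  with $K\subset K'$ and $L'\subset L$.
  The pair~$Q_G$ formed from~$Y^e$ is tight by Lemma~\ref{inherit},
  hence CEF for the group~$T^e/L'$ by Proposition~\ref{structure}.
  So its $T^e/L'$-equivariant cohomology maps onto
  the $L/L'$-equivariant one, as required.
  We also see that $n-j$~members of a basis of the characters of~$T^e$
  are regular on it, whence
  \begin{equation}\label{tor-strata}
    \Tor_s^{H^*(BT^e)}\bigl(H_{T^e}^*(Y^e_j,Y^e_{j-1}),\O\bigr)=0
    \qquad\text{for $s>j$.}
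  \end{equation}

  We claim that for all~$e\ge0$ and~$j\le i$ the connecting homomorphism
  \[
    \delta^e_j\colon H_{T^e}^*(Y^e_j,Y^e_{j-1})\to H_{T^e}^*(Y^e,Y^e_j)
  \]
  is onto. For $e=0$ this is Proposition~\ref{alpha}.
  Let $e\ge1$, and let $\p\subset H^*(BT^{e-1})$ be the prime belonging to
  the $p$-torus~$K_e/K_{e-1}$.
  Its preimage in~$H^*(BT^e)$ is the maximal homogeneous ideal.
  By induction and~\eqref{localization}, the $T^{e-1}$-equivariant
  version of~$\delta^e_j$ is onto after localization at~$\p$.

  Suppose that $(Y^e,Y^e_j)$ is extendable, which is trivially so for~$j=i$.
  By Lemma~\ref{basechange} the $T^{e-1}$-equivariant version
  of~$\delta^e_j$ arises from~$\delta^e_j$ by extension of scalars.
  Tensoring with the residue field of~$\p$ shows that the cokernel
  of~$\delta^e_j$ vanishes modulo the maximal homogeneous ideal.
  Hence $\delta^e_j$ is onto, and the sequence
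  \begin{equation}\label{short-e}
    0\to H_{T^e}^*(Y^e,Y^e_{j-1})\to H_{T^e}^*(Y^e_j,Y^e_{j-1})
    \to H_{T^e}^*(Y^e,Y^e_j)\to0
  \end{equation}
  is exact. A basis of the characters of~$T^e/L$ is regular on the last two
  terms, hence on the first. By Lemma~\ref{regular}, $(Y^e,Y^e_{j-1})$ is
  extendable. The claim follows by descending induction on~$j$.

  From \eqref{tor-strata} and~\eqref{short-e} we get, again by descending
  induction, that the higher torsion products of $H_{T^e}^*(Y^e)$
  with~$\O$ vanish. So $Y^e$ is CEF for~$T^e$, and therefore for~$T$.
\end{proof}

Let $G$ be a $p$-torus of corank~$i\le k$ and $Y=X^G$.
Let $\hat Y$ be the disjoint union of the finitely many distinct sets~$X^K$,
where $K\supset G$ is a subtorus. There is a canonical map $\hat Y\to Y$.
For both spaces we have $M_i=S_i$.
A point $x\in(Y\cap X_j)\setminus P_{j-1}$ has an isotropy group of dimension
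and $p$-rank~$n-j$, so that $G\subset T_x^0$. Hence
\[
  \bar S_j(Y)=\bigoplus_KH_T^*(X^K,X^K\cap P_{j-1}),
\]
summed over the subtori $K\supset G$ of codimension~$j$.
It follows that $\rho_j\colon S_j(Y)\to\bar S_j(Y)$ factors through
$S_j(Y)\to S_j(\hat Y)$, and that these two maps coincide for~$j=i$.

Suppose that $Y$ and~$\hat Y$ are CEF and that the strata of~$X$
of index less than~$i$ are tight.
By Lemma~\ref{inherit} and Proposition~\ref{alpha} (with $i$ in place of~$k$),
both spaces have exact sequences~\eqref{short}.
Write $\theta_j(N)=\Tor_{j+1}^A(N,\F_p)$.
Since $\pd S_j\le j+1$ for $j<i$, we obtain for both spaces exact sequences
\begin{equation}\label{theta}
  0\to\theta_{j+1}(M_{j+1})\to\theta_j(M_j)\to\theta_j(S_j)\qquad(j<i),
\end{equation}
compatible with the map $\hat Y\to Y$.
By~\eqref{cef}, $\theta_0(M_0)$ is the part of ordinary cohomology
killed by~$p$.

\smallskip
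(c$'$)$\Rightarrow$(c):
By Lemma~\ref{fixed-cef}, all the spaces~$X^K$ in question are CEF,
and so is~$Y$. In particular, $b(Y)=b(X^T)$.
For $j\le i$ the map~$\rho_j$ of~$Y$ is injective with a cokernel
of projective dimension at most~$j+1$.
So $\theta_j(\rho_j)$ is injective,
and hence so is $\theta_j(S_j(Y))\to\theta_j(S_j(\hat Y))$.
Descending induction along~\eqref{theta} shows that
$H^*(Y)[p]\to H^*(\hat Y)[p]$ is injective. This is the remaining part of~(c).

\smallskip
(c)$\Rightarrow$(c$'$):
We may assume by induction that the strata of index less than~$i$ are tight.
The space $\hat Y$ is CEF by assumption, and $Y$ is CEF by Lemma~\ref{serre}.
By~\eqref{theta}, $\theta_i(M_i)$ embeds naturally into~$\theta_0(M_0)$.
So (c) implies that the map
\[
  \rho_i\colon M_i(Y)\to M_i(\hat Y)
\]
induces an injection on~$\theta_i$.
Both modules have projective dimension at most~$i+1$,
by \eqref{cef} and~\eqref{pd}.
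Lift $\rho_i$ to their minimal graded free resolutions.
The component in degree~$i+1$ is injective modulo~$\m$, hence split injective.
Therefore $\Tor_{i+1}^A(\rho_i,A/\p_G)$ is injective.
The Koszul resolution of~$A/\p_G$ identifies $\Tor_{i+1}^A(N,A/\p_G)$
with the submodule of~$N$ annihilated by~$\p_G$.
Thus $\p_G$ is not associated to the kernel of~$\rho_i$ for~$Y$,
nor, by~\eqref{localization}, to that for~$X$.
As $G$ was arbitrary, the $i$-th stratum is tight by
Proposition~\ref{tight-stratum}.
This completes the proof of Theorem~\ref{main}.

\section{Syzygies, finite coefficients and manifolds}

\begin{proof}[Proof of Corollaries \ref{special} and~\ref{low}]
  If $X_{p,i}=X_i$ for $i\le k$, then (b) and~(c$'$) are trivially true.
  Assume instead that $M_0=H_T^*(X)$ is a $(k+1)$-st syzygy.
  Then every $A$-regular sequence of length at most~$k+1$ is regular on~$M_0$,
  and $M_0$ is free at all primes of height at most~$k+1$,
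  compare \cite[Sec.~2]{AFP21}. In particular, (a) holds.
  We verify (c$'$) by induction on~$i\le k$.
  If the strata of index less than~$i$ are tight, then \eqref{pd} holds
  by Proposition~\ref{alpha}.
  For $G$ of corank~$i$, the module $(S_i)_{\p_G}=(M_i)_{\p_G}$
  thus has projective dimension at most $i<\height\p_G$.
  So $\p_G$ is not associated to~$S_i$, and the $i$-th stratum is tight.
  This proves Corollary~\ref{special}.

  The first part of Corollary~\ref{low} is Theorem~\ref{main} for~$k=0$,
  combined with Lemma~\ref{regular}.
  The second is Corollary~\ref{special} for~$k=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{modified}]
  We have just seen that (a) and~(c$'$) hold for $k=n-1$,
  hence so does~\eqref{strong}.
  Both filtrations~$(E_i)$ in question satisfy $F_i\subset E_i\subset P_i$.
  So $H_T^*(X,E_i)\to H_T^*(X,E_{i-1})$ factors through the zero
  map~\eqref{strong}, which implies exactness as in~\eqref{vanishing}.
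\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
  Let $W=S^1\cup_me^2$ be a Moore space with base point~$w$ and trivial action,
  and let $X'=(X\times W)/(X\times\{w\})$.
  Up to a shift by~$2$, the reduced integral cohomology of~$X'$
  is $H^*(X;\Z/m)$. The same holds for the fixed point sets and skeletons,
  relatively and equivariantly.
  So $X'$ satisfies our standing assumptions over~$\Z$, and
  its integral sequence~\eqref{front} is the direct sum of the sequence
  for a point and the sequence for~$X$ over~$\Z/m$.
  We apply Theorem~\ref{main} to~$X'$.

  Condition~(a) for~$X'$ is condition~(a) for~$X$ over~$\Z/m$.
  Conditions (b) and~(c$'$) are void unless $p$ divides~$m$.
  For such~$p$, the $p$-part of the cohomology of a pair with coefficients
  in~$\Z/m$ vanishes if and only if its cohomology with coefficients
  in~$\F_p$ does.
  So (b) for~$X'$ says that $H^*(F_i,X_i;\F_p)=0$ for~$i\le k$.
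  By Proposition~\ref{structure}, (c$'$) forces $\rho_i$ to be bijective
  on torsion submodules.
  Apart from the contribution of the base point, everything is torsion here.
  Hence (c$'$) for~$X'$ says that $H^*(P_i,F_i;\F_p)=0$ for~$i\le k$.

  The two conditions together give $H^*(P_i,X_i;\F_p)=0$ for~$i\le k$.
  Conversely, assume this vanishing.
  Lemma~\ref{acyclic}, applied to the pair in~$X'$ that corresponds to
  $(P_{i-1},X_{i-1})$, gives
  \[
    H^*(F_i,X_i;\F_p)=H^*(P_{i-1},P_{i-1}\cap X_i;\F_p)=0.
  \]
  Then $H^*(P_i,F_i;\F_p)$ vanishes, too.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{manifold}]
  Let $i\le k$, and let $G$ be a $p$-torus whose corank is $i-1$ if
  $R\subset\Q$ and $i$ if~$R=\F_p$.
  Theorem~\ref{main} or~\ref{finite}, together with Smith's inequality, gives
  \[
    H^*(X^G,X^G\cap X_i;\F_p)=0.
  \]
  A component~$C$ of~$X^G$ is a closed manifold.
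  It is orientable over~$\F_p$,
  because for odd~$p$ its normal bundle has a complex structure.
  If $C$ were not contained in~$X_i$, then $C\cap X_i$ would be a finite union
  of closed submanifolds of smaller dimension, and
  $H^{\dim C}(C,C\cap X_i;\F_p)$ would not vanish.
  Hence $X^G\subset X_i$, which is~\eqref{FP}.

  For $R=\Z$ and $k=n-1$, condition~\eqref{FP} means that the $p$-rank of
  each~$T_x$ exceeds its dimension by at most~$1$, for every~$p$.
  This is the case exactly if all groups $T_x/T_x^0$ are cyclic.
  For free~$H_T^*(X)$ it is sufficient by \cite[Thm.~2.1]{FP11}
  or Corollary~\ref{special}.
\end{proof}

\end{document}
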